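# Parametric Conductance Correlation for Chaotic Quantum Dots at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The autocorrelator of Coulomb blockade peak heights has been studied in the limit where one level carries the current, and its decay has been inferred from fits to simulations. We treat it in random matrix theory at an arbitrary ratio of the temperature to the level spacing $\Delta$, for the orthogonal ($\beta=1$) and unitary ($\beta=2$) ensembles. At large values of the scaled parameter $x$ we prove a sum rule: the correlator equals $(2/\beta\pi x)^2$ times the sum of the squared responses of the mean height to the channel couplings, up to $O(x^{-4+\delta})$ for every $\delta>0$. For equivalent leads the tail, divided by the squared mean height, is therefore independent of temperature. For $kT\gg\Delta$ we obtain an explicit scaling function. It is the complete correlator of a dot with fast inelastic relaxation. In elastic transport it is preceded by a rapid drop to a plateau of height $5/8$ (unitary) or $1/2$ (orthogonal).

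## I. Introduction

The height of a Coulomb blockade peak fluctuates when a magnetic field or the shape of the dot is varied. Bruus, Lewenkopf, and Mucciolo [1] and Alhassid and Attias [2] showed that the normalized autocorrelator $c(x)$ of these fluctuations is universal, and it was measured soon afterwards [3]. For $kT\ll\Delta$ and two equivalent one-channel leads, Ref. [1] derived $c=1-\pi^2x^2+\cdots$ in the unitary case. It also fitted the tails $0.735(\pi x)^{-2}$ (unitary) and $1.214(\pi x)^{-2}$ (orthogonal) to simulations, and left a proof of the exponent open. Reference [2] proposed as an approximation for the unitary case a squared Lorentzian, which decays as $x^{-4}$.

In many experiments $kT$ is comparable to $\Delta$. Several levels then contribute to a peak, with weights that depend on the spectrum [4]. Height distributions and peak-to-peak correlations in this regime were studied in Ref. [5], and inelastic relaxation and exchange were included in Refs. [6,7]. The thermal field correlator is known for open dots [8]. We know of no analytical result for the parametric correlator of a blockaded dot outside the single-level limit.

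Here we derive the exact tail of this correlator at every temperature, Eq. (2.9), and its form for $kT\gg\Delta$, Eq. (2.12). The first result also settles the question left open in Ref. [1] and corrects the two fitted amplitudes.

We use Dyson's Brownian motion, under which eigenfunction overlaps spread by a random walk on the level index [9,10]. Their Lorentzian profile has long been known in physics [9], and was proved for times that grow as a power of the matrix size in Ref. [11]. We need estimates at times independent of the matrix size, sharp enough to separate the fluctuations of the thermal weights from those of the widths. We obtain them with Schonbek's Fourier splitting method [12]. The principle that a conserved density governs the tail of every local observable is familiar from interacting particle systems [13].

Section II sets up the model and derives the two results from four estimates on overlaps and levels. These are proved in Sec. III and Appendices A and B. Section IV discusses the consequences, and Appendix C treats the thermal weights.

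## II. Stochastic Approach

As in Ref. [1], let $H(X)=H_1\cos X+H_2\sin X$, where $H_1$ and $H_2$ are independent $N\times N$ matrices from the Gaussian orthogonal (GOE) or unitary (GUE) ensemble. The off-diagonal variance is $\sigma^2=N/\pi^2$, so that $\Delta=1$ at the band center. The levels are $\varepsilon_1<\dots<\varepsilon_N$, with eigenvectors $\psi_k$. We define $t$ and $x$ by
$$\cos X=e^{-t/2\sigma^2},\qquad t=\beta x^2/2 . \tag{2.1}$$
As $N\to\infty$, $x$ becomes $X$ times the rms level velocity, as in Ref. [1].

Each of finitely many channels $c$ is represented by an independent standard Gaussian vector $v_c$, real or complex according to $\beta$. The amplitudes are $\gamma_{ck}=\langle v_c|\psi_k\rangle$ and the partial widths are $\Gamma_{ck}=\Gamma^0_c|\gamma_{ck}|^2$. Their sums over the two leads are $\Gamma_{Lk}$ and $\Gamma_{Rk}$.

We consider spinless electrons with $\Gamma\ll kT\ll e^2/C$, and put $\tau=kT/\Delta$ and $f(z)=(1+e^z)^{-1}$. Let $Z_\nu$ be the canonical partition function of $\nu$ electrons, $n_k$ the corresponding occupation of level $k$, and $\mu_*=\tau\ln(Z_{\nu-1}/Z_\nu)$. Near the $\nu$th peak, at effective Fermi energy $\mu$, level $k$ has the weight
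$$w_k(\mu)=f\Big(\frac{\mu_*-\mu}{\tau}\Big)\,n_k\,f\Big(\frac{\mu-\varepsilon_k}{\tau}\Big).$$
Write $g(a,b)=ab/(a+b)$. Up to a common prefactor, the peak heights for elastic transport and for fast inelastic relaxation are [4,6]
$$G_\nu^{\rm el}=\max_\mu\sum_kw_k\,g(\Gamma_{Lk},\Gamma_{Rk}),\qquad G_\nu^{\rm in}=\max_\mu\,g\Big(\sum_kw_k\Gamma_{Lk},\sum_kw_k\Gamma_{Rk}\Big). \tag{2.2}$$
For $\tau\to0$ both reduce to $g(\Gamma_{L\nu},\Gamma_{R\nu})/4$, the quantity studied in Ref. [1].

The ensemble average is denoted by $\mathbb E$. An overbar denotes the mean over $\nu$ in the window $\mathcal W$ of the $N_0=\lfloor N/\ln N\rfloor$ central levels. We write $\langle Y\rangle=\overline{\mathbb EY}$ and $\|Y\|_m=\langle|Y|^m\rangle^{1/m}$. The correlator is
$$C(x)=\overline{{\rm Cov}[G_\nu(0),G_\nu(X)]},\qquad c(x)=C(x)/C(0). \tag{2.3}$$

Throughout, $\delta>0$ is arbitrarily small, $m$ and $r$ are arbitrarily large, and $K$ is independent of $N$ and $t$. The values of $K$ and $\delta$ may change from line to line. Both $A\lesssim B$ and $A=O(B)$ mean $\limsup_{N\to\infty}|A|\le KB$. All upper bounds hold equally for the enlarged windows $2\mathcal W$ and $4\mathcal W$, and hence for shifted labels $\nu+j$.

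Our arguments apply to a wider class than Eq. (2.2). Let $G_\nu$ be a function of levels and widths that is locally Lipschitz in the levels and invariant under their common shift. Let $G_\nu^{[L]}$ be its average over the amplitudes of the levels with $|k-\nu|>L$. We call $G_\nu$ *local* if, uniformly in $N$,
$$\|G_\nu\|_m\le K,\qquad\Big\|\frac{\partial G_\nu}{\partial\varepsilon_{\nu+j}}\Big\|_m\le\frac K{(1+|j|)^{r}},\qquad\|G_\nu-G_\nu^{[L]}\|_2\le\frac K{(1+L)^{r}}. \tag{2.4}$$
Appendix C shows that both heights (2.2) are local at every $\tau>0$. So is the height given by rate equations with exchange for a finite number of active orbitals. Any width function of level $\nu$ alone with finite moments is trivially local.

The pair $H(0),H(X)$ has the law of a stationary Ornstein–Uhlenbeck process at times $0$ and $t$. Put $q_{kl}=|\langle\psi_k(0)|\psi_l(t)\rangle|^2$, and let $P_t(k,l)$ be its average at fixed level trajectories. Define
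$$u_l=P_t(\nu,l),\qquad\hat u_t(\theta)=\sum_lu_le^{i\theta(l-\nu)},\qquad|\theta|\le\pi .$$
We shall prove that
$$\|q_{\nu+j,\nu+k}\|_m\lesssim t^{-1},\qquad\Big\langle\sum_lq_{\nu l}^2\Big\rangle\lesssim(1+t)^{-1+\delta}, \tag{2.5}$$
$$\|\hat u_t(\theta)-e^{-\pi|\theta|t}\|_2\lesssim|\theta|^{1-\delta}(1+t)^\delta, \tag{2.6}$$
$$\Big\|P_t(\nu+j,\nu+k)-\frac1{\pi^2t}\Big\|_1\lesssim(1+|j-k|)\,t^{-2+\delta}. \tag{2.7}$$
We shall also prove that every local $\Phi_\nu$ that depends on the levels alone satisfies
$$\overline{{\rm Cov}[\Phi_\nu(0),\Phi_\nu(t)]}\lesssim t^{-2+\delta}. \tag{2.8}$$

### A. The tail of the autocorrelation function at arbitrary temperature

*For every local observable and all $x\ge1$,*
$$\boxed{\,C(x)=\Big(\frac2{\beta\pi x}\Big)^2\sum_c\overline{\Big(\frac{\partial\,\mathbb EG_\nu}{\partial\ln\Gamma_c^0}\Big)^2}+O(x^{-4+\delta}).\,} \tag{2.9}$$
The constant in the error may depend on the observable, and in particular on $\tau$.

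To prove this, take $L=t^\delta$ and replace $G_\nu$ by $G_\nu^{[L]}$. By Eq. (2.4) this changes $C$ by $O(t^{-r})$. Now fix both Hamiltonians. The retained amplitudes at the two parameter values form two standard Gaussian vectors. Their cross-covariance is a block $U$ of the overlap matrix, with
$$\|U\|^2\le\sum_{|j|,|k|\le L}q_{\nu+j,\nu+k}.$$

Expand the observable in Hermite polynomials of the amplitudes. Since it depends only on their moduli,
$$G_\nu^{[L]}=\Phi_\nu+\sum_c\sum_{|j|\le L}a_{cj}\big(|\gamma_{c,\nu+j}|^2-1\big)+G^{(\ge4)}.$$
Here $\Phi_\nu=\mathbb E_\gamma G_\nu$ and $a_{cj}=\frac\beta2\mathbb E_\gamma[G_\nu(|\gamma_{c,\nu+j}|^2-1)]$ depend on the levels only, and $G^{(\ge4)}$ contains the degrees four and higher. By Mehler's formula, terms of different degree are uncorrelated. The covariance of two terms of degree $d$ is at most $\|U\|^d$ times the product of their norms.

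The degree-zero term $\Phi_\nu$ is local, so it contributes $O(t^{-2+\delta})$ by Eq. (2.8). The term $G^{(\ge4)}$ contributes $O(L^4t^{-2})$, by Hölder's inequality and Eq. (2.5). The quadratic term gives
$$\frac2\beta\sum_c\sum_{|j|,|k|\le L}\big\langle a_{cj}(0)\,a_{ck}(t)\,q_{\nu+j,\nu+k}\big\rangle .$$
Because the $a$'s depend only on the levels, $q$ may be replaced by $P_t$. The event $|a_{cj}(0)a_{ck}(t)|>t^\delta$ contributes $O(t^{-r})$. On its complement Eq. (2.7) allows us to replace $P_t$ by $1/\pi^2t$. With $A_c=\sum_{|j|\le L}a_{cj}$ we obtain
$$C=\frac2{\beta\pi^2t}\sum_c\langle A_c(0)A_c(t)\rangle+O(t^{-2+\delta}).$$

The function $A_c/L$ obeys Eq. (2.4) uniformly in $L$. Hence Eq. (2.8) gives
$$\langle A_c(0)A_c(t)\rangle=\overline{(\mathbb EA_c)^2}+O(t^{-2+\delta}).$$
Finally, the derivative of the logarithm of the Porter–Thomas density of $\Gamma_{ck}$ with respect to $\ln\Gamma_c^0$ is $\frac\beta2(|\gamma_{ck}|^2-1)$. Therefore
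$$\frac{\partial\,\mathbb EG_\nu}{\partial\ln\Gamma_c^0}=\sum_j\mathbb Ea_{cj}.$$
The terms with $|j|>L$ are $O(t^{-r})$ by the last condition in Eq. (2.4). Setting $t=\beta x^2/2$ proves Eq. (2.9).

The heights (2.2) are homogeneous of degree one in the widths, so the responses in Eq. (2.9) add up to $\mathbb EG_\nu$. For two leads with $M$ equivalent channels each, they are all equal. Thus
$$\frac{C(x)}{\overline{(\mathbb EG_\nu)^2}}=\frac{2}{M\beta^2\pi^2x^2}+O(x^{-4+\delta}) \tag{2.10}$$
*at every temperature, for elastic transport and for fast relaxation alike.* The same holds for the exchange model of Appendix C.

For $\tau\to0$, $M=1$ and $\Gamma^0=1$, the mean and variance of $g$ are $1/3$ and $4/45$ for the GUE, and $1/4$ and $1/8$ for the GOE. Hence
$$c(x)\simeq\frac{5}{8(\pi x)^2}\quad({\rm GUE}),\qquad c(x)\simeq\frac1{(\pi x)^2}\quad({\rm GOE}). \tag{2.11}$$
The exponent found numerically in Ref. [1] is exact, while the fitted amplitudes exceed the asymptotic ones by about 20%. As a check, the choice $G_\nu=\Gamma_{c\nu}$ reproduces the tail $2/\beta(\pi x)^2$ given there for the width correlator.

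### B. The autocorrelation function of thermally broadened peaks

In this subsection $\tau$ is large and the constants are independent of it. In the elastic case put $g_k=g(\Gamma_{Lk},\Gamma_{Rk})$. For fast relaxation put
$$g_k=\alpha^2\Gamma_{Lk}+(1-\alpha)^2\Gamma_{Rk},\qquad\alpha=\frac{\Gamma_R^0}{\Gamma_L^0+\Gamma_R^0},$$
where $\Gamma^0_{L,R}$ are the mean widths of the leads.

At fixed Hamiltonians, Mehler's formula gives
$${\rm Cov}[g_k(0),g_l(t)]=\sum_{i\ge1}b_i\,q_{kl}^i,\qquad b_i\ge0,\qquad\sum_ib_i={\rm Var}\,g_k .$$
Let $\kappa=b_1/{\rm Var}\,g_k$. For fast relaxation $g_k$ is quadratic in the amplitudes, so $\kappa=1$. In the elastic case $b_1=\frac2\beta\sum_c(\partial\mathbb Eg_k/\partial\ln\Gamma_c^0)^2$. For equivalent one-channel leads this gives $\kappa=5/8$ (GUE) and $\kappa=1/2$ (GOE).

*Uniformly in $x\ge0$,*
$$\boxed{\,c(x)=\kappa\,\Lambda\Big(\frac{\beta x^2}{2\tau}\Big)+c_1(x)+O(\tau^{-1/2+\delta}),\,} \tag{2.12}$$
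*where*
$$\Lambda(y)=\frac6{\pi^2}\int_0^\infty\frac{s^2e^{-ys}}{\sinh^2s}\,ds=\frac6{\pi^2}\sum_{n\ge1}\frac n{(n+y/2)^3}. \tag{2.13}$$
*The remainder satisfies $0\le c_1(x)\lesssim(1+x)^{-2+\delta}$. It vanishes identically for fast relaxation.*

Appendix C shows that, with $W_j=[8\cosh^2(j/2\tau)]^{-1}$,
$$\Big\|G_\nu-\sum_jW_j\,g_{\nu+j}\Big\|_2\lesssim\tau^\delta . \tag{2.14}$$
The sum has variance $[\tau/24+O(1)]\,{\rm Var}\,g_k$. By the Cauchy–Schwarz inequality,
$$C(x)=\sum_{j,k}W_jW_k\sum_{i\ge1}b_i\langle q^i_{\nu+j,\nu+k}\rangle+O(\tau^{1/2+\delta}).$$
The terms with $i\ge2$, divided by $C(0)$, define $c_1$. They are nonnegative, and they are $O[\tau(1+t)^{-1+\delta}]$ by the second estimate in Eq. (2.5).

For the term $i=1$, Poisson summation gives
$$\hat W(\theta)=\sum_jW_je^{i\theta j}=\frac\tau2\,\frac{\pi\tau\theta}{\sinh\pi\tau\theta},$$
up to terms exponentially small in $\tau$. Parseval's identity and Eq. (2.6) then yield, for $t\le\tau^2$,
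$$\sum_{j,k}W_jW_k\langle q_{\nu+j,\nu+k}\rangle=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\hat W(\theta)^2e^{-\pi|\theta|t}+O(\tau^\delta)=\frac\tau{24}\Lambda(t/\tau)+O(\tau^\delta).$$
For $t>\tau^2$ both the left side and $\tau\Lambda(t/\tau)$ are $O(1)$, the former by Eq. (2.5). Dividing by $C(0)$ proves Eq. (2.12).

Note that $\Lambda(0)=1$ and that $\Lambda(y)\simeq6/\pi^2y$ for large $y$. Since $\mathbb EG_\nu\simeq\tau\,\mathbb Eg_k/2$, the tail of Eq. (2.12) agrees with Eq. (2.9).

## III. Dynamical Model

Under the Ornstein–Uhlenbeck process the levels never collide and obey
$$d\varepsilon_k=\sqrt{2/\beta}\,dB_k+\Big(\sum_{l\ne k}\frac1{\varepsilon_k-\varepsilon_l}-\frac{\varepsilon_k}{2\sigma^2}\Big)dt . \tag{3.1}$$
The averaged overlaps solve the one-particle eigenvector moment flow [9,10],
$$\dot u_k=\sum_{l\ne k}\frac{u_l-u_k}{(\varepsilon_k-\varepsilon_l)^2},\qquad u_k(0)=\delta_{k\nu}. \tag{3.2}$$
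The matrices $P$ are therefore doubly stochastic and compose over successive time intervals. By reversibility, $P_t$ and its transpose have the same law.

Let $\Pi_t\Phi=\mathbb E[\Phi(t)\,|\,H(0)]$ for a function $\Phi$ of the levels. Matrix derivatives commute with $\Pi_t$ up to the factor $e^{-t/2\sigma^2}$. This gives the representation, of Helffer–Sjöstrand type [14],
$$\partial_k\Pi_t\Phi=e^{-t/2\sigma^2}\,\mathbb E\Big[\sum_lP_t(k,l)\,\partial_l\Phi(t)\,\Big|\,H(0)\Big]. \tag{3.3}$$
Moreover,
$$\frac d{dt}{\rm Cov}[\Phi(0),\Phi(t)]=-\frac1\beta\,\mathbb E\,\nabla\Phi\cdot\nabla\Pi_t\Phi .$$

Apply this to $\Phi=\varepsilon_\nu$ and use the bound $\langle q_{\nu\nu}\rangle\le K/t$ of Appendix A. For $t\le N$ the displacement $d_t=\varepsilon_\nu(t)-\varepsilon_\nu(0)$ obeys
$$\langle d_t^2\rangle\le\frac2\beta\int_0^t\langle q_{\nu\nu}(s)\rangle\,ds\le K\ln(2+t). \tag{3.4}$$

We also need to know that little weight leaves the window. The quantity
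$$\sum_kq_{\nu k}[\varepsilon_k(t)-\varepsilon_\nu(0)]^2=\|[H(t)-H(0)]\psi_\nu(0)\|^2$$
has mean at most $KNt$. Levels outside $2\mathcal W$ are at distance at least $N_0/4$ from those in $\mathcal W$, except with probability $N^{-r}$. The mean weight outside $2\mathcal W$ is thus at most $(1+t)N^{-1+\delta}$. By double stochasticity, any random variables $0\le\zeta_k\le\zeta$, with $\zeta$ constant, satisfy
$$\Big\langle\sum_ku_k\zeta_k\Big\rangle\le2\langle\zeta_\nu\rangle_{2\mathcal W}+\zeta\,(1+t)N^{-1+\delta}. \tag{3.5}$$

### A. Long wavelengths

Let $|\theta|\le1$ and $t\le N^{1/6}$. Put $\chi_k=e^{i\theta[\varepsilon_k(t)-\varepsilon_\nu(0)]}$ and $F_t=\sum_ku_k\chi_k$. When Itô's formula is applied to $F_t$, the singular terms of Eqs. (3.1) and (3.2) cancel:
$$dF_t=\sum_ku_k\chi_kS_k\,dt+i\theta\sqrt{2/\beta}\sum_ku_k\chi_k\,dB_k, \tag{3.6}$$
where
$$S_k=\sum_{l\ne k}h(\varepsilon_l-\varepsilon_k)-\frac{i\theta\varepsilon_k}{2\sigma^2}-\frac{\theta^2}\beta,\qquad h(\omega)=\frac{e^{i\theta\omega}-1-i\theta\omega}{\omega^2}.$$

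We have $|h|\le\theta^2/2$ and $|h'|\le K\min(|\theta|^3,|\theta|\omega^{-2})$. By summation by parts and Eq. (A2), the sum over $l$ differs from its integral against the semicircle density $\varrho$ by at most $K\mathcal R_k|\theta|^{2-\delta}$.

Consider that integral for a central level. The part $-i\theta/\omega$ of $h$ cancels the confinement term, because
$${\rm P}\!\int\frac{\varrho(E')\,dE'}{E-E'}=\frac E{2\sigma^2}.$$
The rest equals $-\pi|\theta|\varrho(\varepsilon_k)$, with an error at most $K\ln N/N$. In the window, $\varrho=1+o(1)$. For all levels, central or not, Eq. (A1) gives $|S_k|\le N^\delta$ except with probability $N^{-r}$.

Now let $\eta_t=\sum_ku_k\chi_k(S_k+\pi|\theta|)$. Jensen's inequality and Eq. (3.5) give
$$\|\eta_t\|_2\le K|\theta|^{2-\delta}+o(1)|\theta|+KN^{-1/3}. \tag{3.7}$$

Averaging Eq. (3.6) first shows that $\langle1-{\rm Re}\,F_t\rangle\le Kt(|\theta|+N^{-1/3})$. Integrate this over $|\theta|\le8/J$. The mean weight at energy distance larger than $J/4$ from $\varepsilon_\nu(0)$ is then at most $Kt/J$. Equations (3.4) and (A4) convert energies into labels:
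$$\Big\langle\sum_{|k-\nu|>J}u_k\Big\rangle\le\frac{K(1+t)}J\qquad(J\le N^{1/3}). \tag{3.8}$$

Choose $J=t^2$. A union bound with large $m$ in the first estimate of Eq. (2.5), proved uniformly in Appendix A, gives $\langle\max_{|k-\nu|\le J}q_{\nu k}\rangle\le Kt^{-1+\delta}$. Hence, uniformly for $t\le N^{1/6}$,
$$I(t)\equiv\Big\langle\sum_ku_k^2\Big\rangle\le\Big\langle\sum_kq_{\nu k}^2\Big\rangle\le K(1+t)^{-1+\delta}. \tag{3.9}$$
This is the second estimate of Eq. (2.5).

Denote the last term of Eq. (3.6) by $d\mathcal M$. Then
$$F_t=e^{-\pi|\theta|t}+\int_0^te^{-\pi|\theta|(t-s)}(\eta_s\,ds+d\mathcal M_s).$$
The $\eta$ term has norm $O(|\theta|^{1-\delta})$ by Eq. (3.7). The martingale term has squared norm at most $\frac2\beta\theta^2\int_0^tI(s)\,ds\le K\theta^2(1+t)^\delta$. Finally,
$$|\hat u_t-F_t|\le|\theta|\Big(|d_t|+\max_{|j|\le J}|\varepsilon_{\nu+j}(t)-\varepsilon_\nu(t)-j|\Big)+2\sum_{|k-\nu|>J}u_k .$$
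With $J=(1+t)/\theta^2$, Eqs. (3.4), (3.8) and (A3) prove Eq. (2.6). For $|\theta|>1$ that estimate is trivial.

### B. Short wavelengths

Equation (2.6) is useful only for small $\theta$. The other modes are controlled by the dissipation identity
$$I'(t)=-\langle\mathcal D\rangle,\qquad\mathcal D=\sum_{k\ne l}\frac{(u_k-u_l)^2}{(\varepsilon_k-\varepsilon_l)^2}. \tag{3.10}$$

Let $t$ be large, $\ell=t^\delta$ and $\theta_0=t^{-1+\delta}$. Extend $u$ by zero to all integers. Call a pair $(k,l)$ good if both labels lie in $[1,N]$, $|k-l|\le t^4$, and $|\varepsilon_k-\varepsilon_l|\le|k-l|+\ell$. In $\mathcal D$, keep the good pairs and enlarge their denominators to $(|k-l|+\ell)^2$.

Next restore the other pairs with the same denominators. Since $(u_k-u_l)^2\le u_k+u_l$, Eqs. (3.5) and (A3) show that this costs $O(t^{-4})$. Thus
$$\langle\mathcal D\rangle\ge\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\Omega(\theta)\langle|\hat u_t|^2\rangle-O(t^{-4}),\qquad\Omega(\theta)=4\sum_{n\ge1}\frac{1-\cos n\theta}{(n+\ell)^2}. \tag{3.11}$$

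For $\ell=0$ the sum equals $2\pi|\theta|-\theta^2$. Using $n^{-2}-(n+\ell)^{-2}\le2\ell n^{-3}$ gives the first bound below. Keeping the terms with $n\ge\max(\ell,1/|\theta|)$ gives the second:
$$\Omega\ge2\pi|\theta|-K\ell\theta^2\ln\frac{2\pi}{|\theta|},\qquad\Omega\ge\frac1K\min\Big(|\theta|,\frac1\ell\Big). \tag{3.12}$$

Let $I_>$ and $\mathcal D_>$ be the parts of $I$ and of the integral in Eq. (3.11) that come from $|\theta|>\theta_0$. For $|\theta|\le\theta_0$, Eq. (2.6) gives
$$\langle|\hat u_t|^2\rangle=e^{-2\pi|\theta|t}+O(t^{-1+\delta}).$$
These modes contribute $1/2\pi^2t+O(t^{-2+\delta})$ to $I$, and at least $1/2\pi^2t^2-O(t^{-3+\delta})$ to Eq. (3.11). The leading terms balance exactly in Eq. (3.10). Therefore $I_1=I-1/2\pi^2t$ satisfies
$$I_1=I_>+O(t^{-2+\delta}),\qquad I_1'\le-\mathcal D_>+O(t^{-3+\delta}). \tag{3.13}$$

By Eq. (3.12), $\mathcal D_>\ge\theta_0I_>/K\ge3I_>/t$ for large $t$. Hence $(t^3I_1)'\le O(t^\delta)$. Integrating this, and then Eq. (3.13) from $t$ to $2t$, we find
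$$I_>(t)\lesssim t^{-2+\delta},\qquad\int_t^{2t}\mathcal D_>\,ds\lesssim t^{-2+\delta}. \tag{3.14}$$
The errors at finite $N$ are bounded on compact time intervals, so Fatou's lemma justifies taking the upper limit under these integrals.

To prove Eq. (2.7), split the time interval at $t/2$. Parseval's identity gives
$$P_t(\nu+j,\nu+k)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\hat u(\theta)\,\hat u'(\theta)^*\,e^{i\theta(j-k)} .$$
Here $\hat u$ belongs to the walk started at $\nu+j$ and $\hat u'$ to the reversed walk started at $\nu+k$, each run for a time $t/2$. By Eq. (2.6), the modes $|\theta|\le\theta_0$ give $1/\pi^2t$, with an error $O[(1+|j-k|)t^{-2+\delta}]$ in the norm $\|\cdot\|_1$. The other modes give $O(t^{-2+\delta})$, by the Cauchy–Schwarz inequality and Eq. (3.14). This proves Eq. (2.7).

Since $\theta^2\le K\ell\,\Omega$, Eq. (3.14) also implies
$$\int_t^{2t}\Big\langle\sum_l(u_{l+1}-u_l)^2\Big\rangle ds\lesssim t\theta_0^3+\ell\,t^{-2+\delta}\lesssim t^{-2+\delta}. \tag{3.15}$$
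Appendix B deduces Eq. (2.8) from this estimate.

## IV. Conclusions and discussion

The tail of the peak correlator has a simple origin. The total intensity of all levels in a channel is conserved as the parameter varies, and it spreads over a number of levels of order $x^2$. Fluctuations of the thermal weights and the nonlinear part of the conductance decay faster. Temperature therefore enters the leading term of Eq. (2.9) only through the mean height.

Equation (2.10) suggests normalizing data by the squared mean height instead of the variance. Tails taken at different temperatures should then coincide. At high temperature the common tail is reached for $x^2\gg kT/\Delta$.

Equation (2.12) also distinguishes the two transport regimes. With equivalent one-channel leads and broken time-reversal symmetry, the elastic correlator drops to $5/8$ over a range of $x$ that does not grow with temperature. The correlator of a thermalized dot has no such drop. In both cases the half width grows as $\sqrt T$. Evaluating Eq. (2.13) gives $x_{1/2}\simeq0.47\sqrt{kT/\Delta}$ for elastic transport and $x_{1/2}\simeq0.90\sqrt{kT/\Delta}$ for fast relaxation.

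These statements concern the random matrix model in the limit $N\to\infty$. In a real dot they require $kT$ and $x^2\Delta$ to be small compared with the Thouless energy. We have not obtained the elastic correlator in closed form for $x$ of order one, and we have not treated the GOE–GUE crossover.

## Appendix A: Bounds on levels and overlaps

Let $\varrho(E)=[1-(\pi E/2N)^2]_+^{1/2}$. For an interval $\mathcal I$, let $D(\mathcal I)$ be the number of levels in it minus $\int_{\mathcal I}\varrho$. Najnudel and Virág [15] proved the case $m=2$ of
$$\mathbb E|D(\mathcal I)|^m\le K\ln^{m/2}[2+\min(|\mathcal I|,N)], \tag{A1}$$
for all $N$ and all finite or infinite intervals.

For the GUE the count is a sum of independent Bernoulli variables [16], so the higher moments follow from Rosenthal's inequality. For the GOE we use the theorem of Forrester and Rains [17]: the even-numbered points in the union of independent GOE spectra of sizes $N$ and $N+1$ form a GUE spectrum. The two GOE counts thus add up to twice a GUE count, within a bounded error. By independence and Jensen's inequality, each inherits the bound on central moments.

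In particular, except with probability $N^{-r}$, we have $|D|\le N^\delta$ for all intervals. The standard norm bound gives $\|H\|\le N$ with the same exception.

Let $\mathcal R(E)\ge1$ be the least number such that $|D|\le\mathcal R(E)(1+|\omega|)^\delta$ for every interval with end points $E$ and $E+\omega$. Summing Eq. (A1) over integer $\omega$, and using monotonicity of the counts in between, shows that all moments of $\mathcal R(E)$ are bounded uniformly in $E$.

Put $\mathcal R_k=\mathcal R(\varepsilon_k)$. The interval $[E,E+1)$ contains at most $K\mathcal R(E)$ levels, and each of them has $\mathcal R_k\le K\mathcal R(E)$. Summing over the at most $KN_0$ unit intervals that contain the window, we get
$$\|\mathcal R_\nu\|_m\le K. \tag{A2}$$
Now count the levels between $\varepsilon_\nu$ and $\varepsilon_{\nu+j}$. Since $\varrho\le1$ everywhere and $\varrho=1+o(1)$ in the window,
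$$\|\varepsilon_{\nu+j}-\varepsilon_\nu-j\|_m\le K|j|^\delta+o(1)|j|\qquad(|j|\le N_0), \tag{A3}$$
$$|\varepsilon_{\nu+j}-\varepsilon_\nu|\ge|j|/2\qquad\text{whenever }|j|>K\mathcal R_\nu^2. \tag{A4}$$

For the overlaps we follow the minor argument of Erdős, Schlein, and Yau [18]. In the eigenbasis of $H(0)$, the off-diagonal elements of $H(t)$ are independent Gaussians. Their variance is $t'=\sigma^2(1-e^{-t/\sigma^2})$, which is at least $t/K$ for $t\le N$. Remove row and column $k$, and call the eigenvalues of the minor $e_a$. The eigenvalue equation gives
$$q_{kl}=\Big[1+t'\sum_a\frac{|\xi_a|^2}{(e_a-\varepsilon_l)^2}\Big]^{-1}\le\frac{(\varepsilon_{l+n}-\varepsilon_l)^2}{t'\sum_{a=l}^{l+n-1}|\xi_a|^2}. \tag{A5}$$
The $\xi_a$ are independent standard Gaussians, the levels are taken at time $t$, and the inequality follows from interlacing.

For fixed large $n$, the denominator has finite inverse moments of the required order. Equation (A3) then proves the first estimate of Eq. (2.5), uniformly for $t\le N$ and $|j|,|k|\le N_0$.

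We also need a bound over the whole band. Take $t$ of order $N^{1/6}$ and $n=\lceil N^{1/12}\rceil$. Except with probability $N^{-r}$, all the sums in Eq. (A5) exceed $n/2$. For $l\le N-n$ we then have
$$\sum_kq_{kl}^2\le\big(\max_kq_{kl}\big)^{1/2}\le K\,\frac{\varepsilon_{l+n}-\varepsilon_l}{\sqrt{tn}} .$$
The sum over $l$ telescopes, and the last $n$ levels contribute at most $n$. Hence
$$\mathbb E\sum_{k,l}q_{kl}^2\le KN^{1-1/24}. \tag{A6}$$

## Appendix B: The asymptotic decay of spectral correlators

Let $V(s)=\overline{{\rm Var}\,\Pi_s\Phi_\nu}$. By reversibility, the left side of Eq. (2.8) is $V(t/2)$. Also,
$$-V'(s)=\frac2\beta\langle|\nabla\Pi_s\Phi_\nu|^2\rangle,\qquad V(\infty)=0 .$$

Shift invariance gives
$$\phi_j\equiv\sum_{l>\nu+j}\partial_l\Phi_\nu=-\sum_{l\le\nu+j}\partial_l\Phi_\nu ,$$
so $\|\phi_j\|_m\le K(1+|j|)^{-r}$. Sum by parts in Eq. (3.3), and apply the Jensen and Minkowski inequalities:
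$$-V'(s)\le Ke^{-s/\sigma^2}\Big\langle\Big(\sum_j|\phi_j|\,Y_{\nu+j}^{1/2}\Big)^2\Big\rangle,\qquad Y_l=\sum_k[P_s(k,l+1)-P_s(k,l)]^2\le2 .$$

Take $\ell=\min(s,N)^\delta$. Discard the terms with $|j|>\ell$. Discard also the event that one of the remaining $|\phi_j|$, or one of the corresponding spacings, exceeds $\ell$. This costs $K\ell^{-r}e^{-s/\sigma^2}$. Exchanging the sums over $k$ and $l$ leaves
$$-V'(s)\le\frac{K\ell^4}{N_0}\sum_k\mathbb E\mathop{{\sum}'}_{l\in2\mathcal W}\big(u^{(k)}_{l+1}-u^{(k)}_l\big)^2+K\ell^{-r}e^{-s/\sigma^2}. \tag{B1}$$
Here $u^{(k)}_l=P_s(k,l)$, and the prime restricts the sum to $\varepsilon_{l+1}-\varepsilon_l\le\ell$. The primed sum is at most $\ell^2\mathcal D(u^{(k)})$.

For $s\le N^{1/6}$, the escape estimate preceding Eq. (3.5), applied to the reversed walk, shows that the terms with $k\notin4\mathcal W$ contribute at most $Ks^{-3}$. We now distinguish three ranges of time.

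1. For fixed $t$ and $N\to\infty$, Eq. (3.15) gives $V(t)-V(2t)\lesssim t^{-2+\delta}$.
2. Uniformly for $2t\le N^{1/6}$, Eqs. (3.9) and (3.10) give $V(t)-V(2t)\le Kt^{-1+\delta}$.
3. For $t_*$ of order $N^{1/6}$, keep all $k$ in Eq. (B1) and integrate from $t_*$ to infinity. The identity (3.10) holds for each $u^{(k)}$, so Eq. (A6) gives $V(t_*)\le KN^{\delta-1/24}$, which tends to zero.

Summing over dyadic intervals, we obtain for every fixed $n$
$$\limsup_{N\to\infty}V(t)\le Kt^{-2+\delta}+K(2^nt)^{-1+\delta}.$$
Letting $n\to\infty$ proves Eq. (2.8).

## Appendix C: Evaluation of the thermal weights

### 1. Locality

Put $z_k=(\varepsilon_k-\mu_*)/\tau$, and let $n_k'$ be the occupation with $\nu-1$ electrons. The definitions give $n_k=e^{-z_k}(1-n_k')$. Newton's inequalities for elementary symmetric polynomials give $n_k'\le n_k$. Consequently
$$n_k'\le f(z_k)\le n_k,\qquad\sum_k|n_k-f(z_k)|\le1,\qquad\min(n_k,1-n_k')\le e^{-|z_k|}. \tag{C1}$$
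Using $n_k\le e^{-z_k}$ for $z_k>0$ and $f(z)\le e^{-z}$ for $z_k<0$, we also get $w_k\le e^{-|z_k|}$ for all $\mu$.

Every configuration of $\nu-1$ electrons leaves some level $k\le\nu$ empty. Every configuration of $\nu$ electrons fills some level $k\ge\nu$. Adding or removing that electron yields
$$e^{|\mu_*-\varepsilon_\nu|/\tau}\le\Sigma\equiv\sum_ke^{-|\varepsilon_k-\varepsilon_\nu|/\tau}. \tag{C2}$$

Consider the Gibbs ensemble of the two charge states. The weight $w_k$ is $f[(\mu-\varepsilon_k)/\tau]$ times the probability that the charge is $\nu$ and level $k$ is filled. The derivative of this probability with respect to $\varepsilon_l$ is $-1/\tau$ times the covariance of that event with the occupation of level $l$. By Eq. (C1), this occupation has variance at most $e^{-|z_l|}$. The Cauchy–Schwarz inequality then gives
$$\tau\Big|\frac{\partial w_k}{\partial\varepsilon_l}\Big|\le\sqrt{w_k}\,e^{-|z_l|/2}+\delta_{kl}w_k\le2e^{-(|z_k|+|z_l|)/2}.$$

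All these bounds are uniform in $\mu$, so they survive the maximization. The partial derivatives of $g$ lie in $[0,1]$. Moreover, Eqs. (A2) and (A4) give
$$\big\|e^{-|\varepsilon_{\nu+j}-\varepsilon_\nu|/2\tau}\big\|_m\le e^{-|j|/4\tau}+K(1+|j|)^{-r}.$$
Together with Eq. (C2), this proves Eq. (2.4) for both heights. The argument is unchanged if each level is listed twice to account for spin.

Now include exchange through rate equations [7], with two charge states and a finite number of active orbitals. The linear conductance of a reversible rate equation is given by Dirichlet's principle,
$$G(\mu)=\min_\Psi\sum_ec_e\,(\Psi_{e_+}-\Psi_{e_-}-\iota_e)^2 .$$
The sum runs over the tunneling transitions $e_-\to e_+$ that add an electron. We set $\iota_e=1$ for the left lead and $\iota_e=0$ for the right one. The coefficient $c_e$ is the product of a Gibbs weight, a Fermi factor, a spin factor, and a width.

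Since $|\partial\ln c_e/\partial\varepsilon_l|\le K/\tau$, the same bound holds for $\ln G$. Taking $\Psi=0$ bounds $G$ by a multiple of the sum of the active widths. The peak height is therefore local. It is also homogeneous of degree one in the widths.

### 2. High temperature

By Eq. (C1), $|\sum_kf(z_k)-\nu|\le1$. Write this sum as the convolution of $-f'$ with the level counting function. Equations (A2) and (C2) show that it equals $\nu+\mu_*-\varepsilon_\nu$, with an error $O(\tau^\delta)$ in every norm. Hence $\|\mu_*-\varepsilon_\nu\|_m\lesssim\tau^\delta$.

Put $y=(\mu-\mu_*)/\tau$ and
$$W(z,y)=f(-y)f(z)f(y-z),$$
so that $W_j=W(j/\tau,0)$. This function and its derivatives up to second order are bounded by $Ke^{-|z|}$, uniformly in $y$.

Replacing $n_k$ by $f(z_k)$ changes the weights by at most $1$ in total, by Eq. (C1). Next we replace $z_{\nu+j}$ by $j/\tau$. By Eq. (A3), each term with $|j|\le\tau^{1+\delta}$ changes by $O(\tau^{-1+\delta})$. By Eq. (A4), the other terms are negligible. Finally,
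$$\int W(z,y)\,dz=\frac y{2\sinh y}.$$
Uniformly in $y$, and up to $O(\tau^\delta)$ in the norm $\|\cdot\|_2$, we thus have
$$\sum_kw_kg_k=\tau\,\mathbb Eg_k\,\frac y{2\sinh y}+\xi(y),\qquad\xi(y)=\sum_jW(j/\tau,y)\,(g_{\nu+j}-\mathbb Eg_k).$$

The $g_k$ are independent. Summing by parts and estimating their partial sums gives $\sup_y(|\xi|+|\xi'|)\le\Xi$, with $\|\Xi\|_4\le K\sqrt\tau$. Away from $y=0$ the first term decreases by at least $\tau\min(y^2,1)/K$. The second changes by at most $2\Xi\min(|y|,1)$. The maximum therefore exceeds the value at $y=0$ by at most $K\Xi^2/\tau$, which is bounded in $\|\cdot\|_2$. This proves Eq. (2.14) in the elastic case.

For fast relaxation, put $a=\sum_kw_k\Gamma_{Lk}$ and $b=\sum_kw_k\Gamma_{Rk}$, and use the identity
$$g(a,b)=\alpha^2a+(1-\alpha)^2b-\frac{[\alpha a-(1-\alpha)b]^2}{a+b}.$$
Dropping the last term gives an upper bound of the form just treated. For a lower bound take $\mu=\mu_*$, fix the spectrum, and let $w=\sum_kw_k$. The bracket is a sum of independent centered terms, with fourth moment at most $K(w^2+w)$. For $w\ge1$ we have $a+b\ge w/K$, except with probability $K/w^2$. The last term never exceeds $a+b$. It is therefore bounded in $\|\cdot\|_2$, which completes the proof of Eq. (2.14).
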